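\documentclass[11pt,letterpaper]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}

\title{The no shrinking breather theorem via an invariant measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

A complete shrinking breather with bounded curvature is a shrinking gradient Ricci soliton. This is due to Perelman \cite{perelman} on closed manifolds and to Y.~Zhang \cite{yzhang} on noncompact ones. We give a short proof that works on one period of the breather. The Hahn--Banach theorem provides a periodic solution of the conjugate heat equation, and a single integration by parts shows that this solution gives a soliton potential. Neither $\mathcal{L}$-geometry nor a limit of rescaled flows is needed.

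\section{Introduction}

A breather is a Ricci flow that returns to its initial metric, up to scaling and diffeomorphism. Throughout, manifolds are connected and flows are smooth up to the endpoints of their time intervals.

\begin{definition}
A Ricci flow $(M^n,g(t))_{t\in[t_1,t_2]}$, $t_1<t_2$, is a shrinking breather if $\phi^*g(t_2)=\alpha g(t_1)$ for some diffeomorphism $\phi$ of $M$ and some $\alpha\in(0,1)$.
\end{definition}

The basic examples come from solitons.

\begin{definition}
A shrinking gradient Ricci soliton is a Riemannian manifold $(M,\bar g)$ together with a smooth function $\bar f$ such that $Ric+\nabla^2\bar f=\frac12\bar g$. Its canonical form is the Ricci flow $\tau\sigma_\tau^*\bar g$, written in backward time $\tau$, where the diffeomorphisms $\sigma_\tau$ satisfy
\[
\sigma_1=\mathrm{id},\qquad \partial_\tau\sigma_\tau=-\tau^{-1}(\nabla^{\bar g}\bar f)\circ\sigma_\tau .
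\]
\end{definition}

Perelman \cite{perelman} showed, by minimizing his entropy, that there are no other examples on closed manifolds. On a noncompact manifold a minimizer need not exist, but the conclusion survives.

\begin{theorem}[Y.~Zhang \cite{yzhang}]\label{main}
Let $(M,g(t))_{t\in[t_1,t_2]}$ be a complete noncompact shrinking breather with $\sup_{M\times[t_1,t_2]}|Rm|<\infty$. Then, up to a parabolic rescaling and a translation of time, $g(t)$ is the canonical form of a shrinking gradient Ricci soliton.
\end{theorem}

Special cases were obtained by Q.~S.~Zhang \cite{qzhang}, under conditions at infinity which give a minimizer, and by Lu and Zheng \cite{luzheng}, who extended the breather to a Type I ancient solution. The proof in \cite{yzhang} bounds the reduced distance along a sequence of points of this ancient solution. It then applies a variant of Naber's asymptotic soliton theorem \cite{naber}, which rests on estimates for the reduced distance, the monotonicity of the reduced volume and Hamilton's compactness theorem. It concludes by backward uniqueness. Cheng and Y.~Zhang \cite{chengzhang} later refined this method so that only a lower Ricci bound is required; we do not treat that generalization.

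Our proof uses none of these tools, and it requires no heat kernel estimate or Harnack inequality. We glue the two ends of the breather by $\phi$. Since $\alpha<1$, the map $\phi$ contracts large distances, and so the heat operator on the glued space has a Lyapunov function. This function yields a finite invariant measure. It also yields cutoff functions for which the one uncontrolled term in Perelman's pointwise entropy identity has a favorable sign.

The extension of the breather is taken from \cite{luzheng}, and the idea of making the entropy periodic is Perelman's. Obtaining a periodic measure from a Lyapunov function is a classical method of Khasminskii \cite[Chapter 3]{khasminskii}; see also \cite{jqsy}. Our use of the Hahn--Banach theorem adapts a well-known construction of harmonic measures on compact foliated spaces \cite{candel}.

Section 2 states the standard facts that we quote, and Section 3 contains the proof.

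\section{The conjugate heat equation and distance estimates}

Let $(M^n,g(\tau))$ be a backward Ricci flow, that is, $\partial_\tau g=2Ric$, with $\tau>0$. The formal adjoint of $-(\partial_\tau+\Delta)$ with respect to $dg(\tau)\,d\tau$ is
\[
\Box^*=\partial_\tau-\Delta+R.
\]
This is a linear parabolic operator with smooth coefficients, so every distributional solution of $\Box^*u=0$ is smooth \cite{hormander}. For a positive solution $u=(4\pi\tau)^{-n/2}e^{-f}$, put
\[
E=\tau\big(Ric+\nabla^2f\big)-\tfrac12g .
\]
The equation for $u$ then reads
\begin{equation}\label{feq}
\partial_\tau f=\tau^{-1}\operatorname{tr}E-|\nabla f|^2 .
\end{equation}
Perelman's entropy integrand is
\begin{equation}\label{wdef}
w=\tau\big(2\Delta f-|\nabla f|^2+R\big)+f-n=2\operatorname{tr}E-\tau|\nabla f|^2-\tau R+f ,
\end{equation}
and it satisfies
\begin{equation}\label{identity}
\tau\,\Box^*(wu)=-2|E|^2u ;
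\end{equation}
see \cite[Proposition 9.1]{perelman} or \cite[Section 29]{kleinerlott}. Identity \eqref{identity} is a pointwise computation and involves no global hypothesis.

Besides Shi's derivative estimate \cite{shi} and volume comparison, we need two facts about distance functions.

\begin{lemma}[Hamilton {\cite[Section 17]{hamilton}}; see also {\cite[Lemma 8.3(b)]{perelman}}]\label{distortion}
If $g(\tau)$, $\tau\in[1,\lambda]$, is a complete backward Ricci flow with bounded curvature, then there is a constant $C$ such that $d_{g(\lambda)}(x,y)\le d_{g(1)}(x,y)+C$ for all $x,y\in M$.
\end{lemma}

\begin{lemma}[Tam \cite{tam}]\label{exhaustion}
Let $(M,g)$ be complete and noncompact with bounded curvature, and let $o\in M$. There are a smooth function $r$ and a constant $C$ such that
\[
d(\cdot,o)+1\le r\le d(\cdot,o)+C,\qquad |\nabla r|+|\nabla^2r|\le C .
\]
\end{lemma}

\section{Proof of the main theorem}

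Let $\lambda=\alpha^{-1}>1$, and define $T>t_2$ by $T-t_1=\lambda(T-t_2)$. Rescale so that $T-t_2=1$, and use $\tau=T-t$ as the time variable. The breather becomes a backward Ricci flow on $[1,\lambda]$ with $g(\lambda)=\lambda\phi^*g(1)$. As in \cite{luzheng}, extend it to all $\tau>0$ by the rule
\begin{equation}\label{period}
g(\lambda\tau)=\lambda\phi^*g(\tau).
\end{equation}
The extension is smooth at the junctions, because the flow equation expresses all time derivatives of $g$ through its spatial derivatives.

Below, $c$ and $C$ denote positive constants which may change from line to line. The curvature is bounded for $\tau\in[1,\lambda^2]$, so Shi's estimate gives $|\nabla Rm|\le C$ for $\tau\in[1,\lambda]$. Hence the metrics $g(\tau)$, $\tau\in[1,\lambda]$, are uniformly equivalent, and their connections differ by uniformly bounded tensors.

Let $N$ be the quotient manifold of $M\times(0,\infty)$ by the identifications $(x,\lambda\tau)\sim(\phi(x),\tau)$. We regard functions on $N$ as functions on $M\times(0,\infty)$, and call them \emph{periodic}. By \eqref{period}, the operator and the measure
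\[
\D=\tau(\partial_\tau+\Delta),\qquad d\mu=(4\pi\tau)^{-n/2}\,dg(\tau)\,\frac{d\tau}{\tau}
\]
descend to $N$. We compute on the single period $M\times[1,\lambda]$, taking one-sided time derivatives at its ends.

\begin{lemma}\label{lyapunov}
There is a continuous proper function $\rho:N\to[1,\infty)$, smooth on $M\times[1,\lambda]$, such that on $M\times[1,\lambda]$
\begin{equation}\label{drift}
\D\rho\le a-b\rho,\qquad |\D\rho|\le C\rho,\qquad |\nabla\rho|\le C,
\end{equation}
where $a,b>0$ are constants. Moreover, $\int_Ne^{-A\rho}d\mu<\infty$ for some $A>0$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{exhaustion} to $g(1)$ to obtain $r$. By \eqref{period},
\[
d_{g(1)}(\phi(x),\phi(o))=\lambda^{-1/2}d_{g(\lambda)}(x,o).
\]
The right side is at least $c\,d_{g(1)}(x,o)$, and by Lemma \ref{distortion} it is at most $\lambda^{-1/2}d_{g(1)}(x,o)+C$. Since $r\ge1$ and $r-d_{g(1)}(\cdot,o)$ is bounded, we get
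\begin{equation}\label{contract}
c\,r\le r\circ\phi\le\lambda^{-1/2}r+C .
\end{equation}
The gradient and Hessian of $r$ are bounded for $g(1)$, and those of $r\circ\phi$ are bounded for $g(\lambda)$. Thus both functions have uniformly bounded gradient and Hessian for all $g(\tau)$, $\tau\in[1,\lambda]$. Define
\[
\rho(\cdot,\tau)=(1-\theta)\,r+\theta\,r\circ\phi,\qquad \theta=\frac{\log\tau}{\log\lambda}.
\]
Then $\rho(x,\lambda)=\rho(\phi(x),1)$, so $\rho$ is a continuous function on $N$. By \eqref{contract} we have $cr\le\rho\le Cr$. This gives properness and, by volume comparison, the last assertion. Finally, $|\nabla\rho|\le C$ and
\[
\D\rho=\frac{r\circ\phi-r}{\log\lambda}+\tau\Delta\rho ,
\]
where $\tau\Delta\rho$ is bounded. So \eqref{drift} follows from \eqref{contract} and $\lambda^{-1/2}<1$.
\end{proof}

Next we find the function that will be the potential. We write $f_+=\max\{f,0\}$.

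\begin{lemma}\label{measure}
There is a smooth periodic function $f$ such that $u=(4\pi\tau)^{-n/2}e^{-f}$ solves $\Box^*u=0$ and
\[
\int_N(1+f_+)\,dm<\infty,\qquad\text{where}\quad dm=e^{-f}d\mu=u\,dg(\tau)\frac{d\tau}{\tau}.
\]
\end{lemma}

\begin{proof}
In the Banach space $C_0(N)$ of continuous functions vanishing at infinity, consider
\[
V=\{\D\varphi:\varphi\in C_c^\infty(N)\},\qquad U=\{h\in C_0(N):h>a-b\rho\text{ on }N\}.
\]
The set $U$ is convex. It is open because $\rho$ is proper, so that $h-a+b\rho$ has a positive minimum for each $h\in U$. Choose $\chi_j\in C_c(N)$ with $0\le\chi_j\nearrow1$ and $\chi_j=1$ on $\{b\rho\le a+1\}$. Then $h_j=\chi_j(a+1-b\rho)$ belongs to $U$, so $U$ is not empty.

The subspace $V$ does not meet $U$. Indeed, for $\varphi\in C_c^\infty(N)$ the function $\varphi-\rho$ attains its maximum at a point $(x,\tau)$ with $1\le\tau<\lambda$. There its Laplacian and its right time derivative are nonpositive, whence $\D\varphi\le\D\rho\le a-b\rho$ at that point.

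By the Hahn--Banach and Riesz theorems, there is a finite signed measure $m$ on $N$ which vanishes on $V$ and is strictly positive on $U$. Since $U$ is preserved by adding nonnegative elements of $C_0(N)$, the measure $m$ is nonnegative. From $\int h_j\,dm>0$ and monotone convergence we obtain
\begin{equation}\label{moment}
b\int_N\rho\,dm\le(a+1)\,m(N)<\infty .
\end{equation}

Lift $m$ to $M\times(0,\infty)$ and write it as $u\,dg(\tau)\,d\tau/\tau$, with $u$ a distribution. The vanishing of $m$ on $V$ says that $\Box^*u=0$, so $u$ is a smooth nonnegative function. If $u(x,\tau_0)=0$, the strong maximum principle gives $u=0$ for all $\tau\le\tau_0$, and then $m=0$ by periodicity, a contradiction. Hence $dm=e^{-f}d\mu$ for a smooth function $f$ on $N$.

Finally, considering the cases $f\le2A\rho$ and $f>2A\rho$, and using $s\le e^{s/2}$ in the second, we find
\[
f_+e^{-f}\le2A\rho\,e^{-f}+e^{-A\rho}.
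\]
The right side is $\mu$-integrable by \eqref{moment} and Lemma \ref{lyapunov}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $f$, $u$ and $m$ from Lemma \ref{measure}, and define $E$ and $w$ as in Section 2. Note that $w$ is smooth and periodic. For $0<\eps<1$ let
\[
\zeta=(1-\eps\rho)_+^4,\qquad \delta=\min\{\eps\rho,1\}.
\]
The function $\zeta$ is periodic, and on $M\times[1,\lambda]$ it is $C^2$ with compact support. Integrating by parts and using \eqref{identity},
\[
\tau\frac{d}{d\tau}\int_M\zeta wu\,dg=\int_M\big(w\,\D\zeta-2|E|^2\zeta\big)u\,dg .
\]
By periodicity, $\int_M\zeta wu\,dg$ has the same value at $\tau=1$ and at $\tau=\lambda$. Therefore
\begin{equation}\label{key}
2\int_N|E|^2\zeta\,dm=\int_Nw\,\D\zeta\,dm .
\end{equation}

We estimate the right side, with constants independent of $\eps$. We have
\[
\D\zeta=-4\eps(1-\eps\rho)_+^3\,\D\rho+12\eps^2(1-\eps\rho)_+^2\,\tau|\nabla\rho|^2 .
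\]
By \eqref{drift}, it follows that $|\D\zeta|\le C\delta\sqrt\zeta$ everywhere, and that $\D\zeta\ge0$ outside the fixed compact set $K=\{b\rho\le a\}$. So outside $K$ only an upper bound for $w$ is needed. Discarding the term $-\tau|\nabla f|^2$ in \eqref{wdef} gives
\[
w\le C(|E|+f_++1),
\]
while on $K$ the function $|w|$ is bounded. Thus, on all of $M\times[1,\lambda]$,
\[
w\,\D\zeta\le C(|E|+f_++1)\,\delta\sqrt\zeta\le|E|^2\zeta+C(1+f_+)\,\delta ,
\]
by Young's inequality and $\delta,\zeta\le1$. Since $\zeta$ has compact support, we may absorb the first term into the left side of \eqref{key}:
\[
\int_N|E|^2\zeta\,dm\le C\int_N(1+f_+)\,\delta\,dm .
\]
As $\eps\searrow0$, the right side tends to $0$ by Lemma \ref{measure} and dominated convergence, and $\zeta\nearrow1$. Hence $E=0$, that is,
\begin{equation}\label{soliton}
Ric+\nabla^2f=\frac{g}{2\tau}\qquad\text{on }M\times[1,\lambda].
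\end{equation}
In particular $(M,g(1),f(\cdot,1))$ is a shrinking gradient Ricci soliton.

It remains to identify the flow. By \eqref{soliton}, $\nabla^2f$ is bounded on $M\times[1,\lambda]$, so $\nabla f$ grows at most linearly. It therefore generates diffeomorphisms $\xi_\tau$, $\tau\in[1,\lambda]$, with $\xi_1=\mathrm{id}$. Equations \eqref{soliton} and \eqref{feq} give
\[
\partial_\tau\big(\tau^{-1}\xi_\tau^*g(\tau)\big)=0,\qquad \partial_\tau\big(\xi_\tau^*f(\cdot,\tau)\big)=0 .
\]
With $\sigma_\tau=\xi_\tau^{-1}$, this means that $g(\tau)=\tau\sigma_\tau^*g(1)$ and $f(\cdot,\tau)=\sigma_\tau^*f(\cdot,1)$. Consequently
\[
\partial_\tau\sigma_\tau=-d\sigma_\tau\big(\nabla^{g(\tau)}f(\cdot,\tau)\big)=-\tau^{-1}\big(\nabla^{g(1)}f(\cdot,1)\big)\circ\sigma_\tau ,
\]
so $g(\tau)$ is the canonical form of this soliton.
\end{proof}

\noindent\textbf{Remark:} If $M$ is closed, one can take $\rho\equiv1$ in Lemma \ref{measure} and $\zeta\equiv1$ in \eqref{key}. This recovers Perelman's no shrinking breather theorem without minimizing the entropy.

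\end{document}
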